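\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}[thm]{Problem}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Self-affinity of non-convex quadrangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A polygon is $n$-self-affine if it can be cut into $n$ affine images of itself. Convex quadrangles have this property for all $n \ge 5$. We show that almost every non-convex quadrangle has it for no $n \ge 2$, and we give explicit examples. The affine types of non-convex quadrangles are parametrized by an open triangle, in which the self-affine types form a dense set of Hausdorff dimension one. For every $n$ we characterize the $n$-self-affine types by finitely many pairs of polynomial equations. There are exactly four such types for $n=3$, and there is a continuum of them for every $n \ge 4$.
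\end{abstract}

\subjclass[2020]{52C20 (primary); 05B45; 51N10; 52B45 (secondary).}
\keywords{Non-convex quadrangle; self-affine; dissection; pseudo-triangulation}

\maketitle


\section{Background and main results}

A \emph{dissection} of a polygon is a representation as a union of finitely many polygons, the \emph{pieces}, with mutually disjoint interiors. A polygon is \emph{$n$-self-affine} if it has a dissection into $n$ images of itself under affine bijections of the plane. It is \emph{self-affine} if this holds for some $n \ge 2$.

Convex quadrangles are well understood. By a construction of P\'or they are all $5$-self-affine \cite[Proposition~1]{HR}, and Richter extended this to all $n \ge 5$ \cite[Theorem~2]{R}. Richter and Zimmermann determined the $3$-self-affine ones, which form five one-parameter families and thirteen further affine types \cite{RZ}.

Much less is known about non-convex quadrangles, which we call \emph{darts}. No dart has a self-affinity made by successive straight cuts from boundary to boundary, so-called glass-cuts \cite[Theorem~1(i)]{R}. Nevertheless, Richter and Zimmermann found an $n$-self-affine dart for every $n \ge 3$, and they showed that there is none for $n=2$ \cite{RZ}. As far as we know, it has remained open whether every dart is self-affine. We answer this question in the negative and determine how large the set of self-affine darts is.

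As in \cite{RZ}, let $Q[x,y]$ be the quadrangle with the consecutive vertices $(0,0)$, $(1,0)$, $(x,y)$, $(0,1)$. Every dart is an affine image of some $Q[x,y]$ with $(x,y)$ in the open triangle
\[
\Delta=\{(x,y) \in \mathbb R^2: x>0,\ y>0,\ x+y<1\}.
\]
We put
\[
S_n=\{(x,y) \in \Delta: Q[x,y] \text{ is $n$-self-affine}\}, \qquad S=\bigcup_{n \ge 2} S_n.
\]

\begin{thm}\label{thm:main}
\begin{enumerate}
\item[(i)]
Let $(x,y) \in S_n$, $n \ge 2$. Then there are an integer $k$ with $2 \le k \le n$ and a polynomial $f \in \mathbb Z[X,Y]$ without constant and linear terms such that
\[
(k-1)(x+y)=f(x,y).
\]
In particular, $Q[x,y]$ is not self-affine if $x$ and $y$ are algebraically independent, or if $\frac{y}{x}$ is algebraic and $x$ is transcendental.
\item[(ii)]
The set $S$ has Hausdorff dimension one, and hence Lebesgue measure zero.
\item[(iii)]
Let $L$ be a straight line through the origin that meets $\Delta$. Then $S_n \cap L$ is finite and non-empty for every $n \ge 4$, and $S \cap L$ is a countable dense subset of $\Delta \cap L$.
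\item[(iv)]
The points of $S$ with rational coordinates are dense in $\Delta$.
\item[(v)]
There are exactly four affine types of $3$-self-affine darts. They are listed in Theorem~\ref{thm:three}.
\end{enumerate}
\end{thm}

For instance, the dart with the vertices $(0,0)$, $(\pi,0)$, $(1,1)$, $(0,\pi)$ is not self-affine, whereas Figure~\ref{fig:example} shows that $Q\big[\frac13,\frac16\big]$ is $4$-self-affine. Together with \cite{RZ}, part (v) completes the list of all $3$-self-affine quadrangles.

\begin{figure}
\begin{center}
\begin{tikzpicture}[xscale=.42,yscale=.26]
\draw[thick] (0,0)--(18,0)--(6,3)--(0,18)--cycle;
\draw (0,0)--(11,1)--(6,3)--(2,10)--cycle;
\draw (11,1)--(4,2)--(2,10);
\draw (0,0) node[below] {\footnotesize $(0,0)$}
      (18,0) node[below] {\footnotesize $(18,0)$}
      (0,18) node[left] {\footnotesize $(0,18)$}
      (6,3) node[above right] {\footnotesize $(6,3)$};
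\end{tikzpicture}
\end{center}
\caption{A $4$-self-affine dart. The inner vertices are $(11,1)$, $(2,10)$ and $(4,2)$.\label{fig:example}}
\end{figure}

Behind part (i) is an exact description of the sets $S_n$.

\begin{thm}\label{thm:criterion}
For every $n \ge 2$ there are finitely many pairs $(F_\Sigma,G_\Sigma)$ of polynomials from $\mathbb Z[X,Y]$, of degree at most $n+1$ and defined in \eqref{eq:FG} below, such that a point $(x,y) \in \Delta$ belongs to $S_n$ if and only if $F_\Sigma(x,y)=G_\Sigma(x,y)=0$ for one of these pairs.
\end{thm}

So the self-affinity of $Q[x,y]$ depends only on the algebraic relations that $x$ and $y$ satisfy over $\mathbb Q$. Since $n$ is unbounded, Theorem~\ref{thm:criterion} does not provide a finite test for membership in $S$. In particular, we leave the following open.

\begin{problem}
Is there a dart with rational, or at least algebraic, vertices that is not self-affine?
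\end{problem}

Our method has a parallel in \cite[Sections~4--6]{R}. There a convex quadrangle is assigned a number, its affine quotient, which is multiplied or divided when two quadrangles are glued together. Following the exponent of that number through the tree of glass-cuts yields an obstruction to self-affinity. For darts this role is taken by $p=1-x-y$, which is multiplied when one dart is stacked on another. A general dissection has no tree of cuts. We shall see, however, that certain diagonals of its pieces form a forest. It follows that the dissected dart has the parameter $p^k$ up to terms of second order in $x$ and $y$, where $k$ is the length of a path in that forest. A self-affinity has $k \ge 2$, and this gives Theorem~\ref{thm:main}(i).

Section~\ref{sec:parameters} introduces the parameters, and Section~\ref{sec:structure} describes the combinatorics of dissections of darts into darts. Theorem~\ref{thm:criterion} is proved in Section~\ref{sec:criterion}, and Theorem~\ref{thm:main}(i) in Section~\ref{sec:negative}. Section~\ref{sec:glueing} computes the parameters of darts composed of two or three darts. These formulas give Theorem~\ref{thm:main}(ii)--(iv) in Section~\ref{sec:dense} and Theorem~\ref{thm:main}(v) in Section~\ref{sec:three}.

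Polygons are denoted by listing their vertices consecutively. In particular, $ab$ is a segment and $abc$ is a triangle.


\section{Parametrization of darts\label{sec:parameters}}

Let $Q=abvc$ be a dart whose inner angle at $v$ is larger than $\pi$. We call $v$ the \emph{notch}, $a$ the \emph{tip}, and $b$ and $c$ the \emph{wings} of $Q$. The \emph{diagonal} of $Q$ is the segment $av$. It cuts $Q$ into the triangles $abv$ and $avc$.

The notch is an inner point of the triangle $abc$. Hence
\[
v=pa+xb+yc
\]
with unique numbers $p,x,y>0$ satisfying $p+x+y=1$. We call $(p,x,y)$ the \emph{weights} of $Q$, and $p$ its \emph{tip weight}. Then $Q$ is an affine image of $Q[x,y]$. An affine bijection between darts sends the notch to the notch and the tip to the tip. So two darts are of the same affine type if and only if their weights agree up to an exchange of $x$ and $y$. The dart $Q$ is in \emph{standard position} if $a=(0,0)$, $b=(1,0)$ and $c=(0,1)$.

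We also use the notation
\[
Q_s(p)=Q[(1-p)s,(1-p)(1-s)], \qquad 0<p<1,\ 0<s<1.
\]
Fixing $s$ amounts to fixing a line $L$ as in Theorem~\ref{thm:main}(iii).


\section{Dissections into darts are edge-to-edge\label{sec:structure}}

In this section a dart $Q=abvc$ is dissected into $n$ darts of arbitrary affine types. A \emph{vertex} is a vertex of some piece, and $N$ is the set of notches of the pieces. The first lemma rests on a count of angles that is familiar from pointed pseudo-triangulations, see \cite{RSS}.

\begin{lem}\label{lem:structure}
\begin{enumerate}
\item[(i)]
The set of all vertices is the disjoint union of $\{a,b,c\}$ and $N$. Every point of $N$ is the notch of exactly one piece. The set $N$ consists of $v$ and $n-1$ inner points of $Q$.
\item[(ii)]
No vertex is a relative inner point of a side of $Q$ or of a side of a piece.
\end{enumerate}
\end{lem}

\begin{proof}
The points $a,b,c,v$ are vertices, because the angles of $Q$ at these points are not multiples of $\pi$. For a vertex $z$, let $\theta(z)$ be the sum of the inner angles at $z$ of all pieces having $z$ as a vertex. A piece that contains $z$ but does not have it as a vertex occupies an angle $\pi$ at $z$.

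Thus $\theta(a)$, $\theta(b)$ and $\theta(c)$ are the respective angles of $Q$. The number $\theta(v)$ is the angle of $Q$ at $v$ minus $\varepsilon\pi$, where $\varepsilon=1$ if $v$ is a relative inner point of a side of a piece and $\varepsilon=0$ otherwise. Any other vertex $z$ has $\theta(z)=\pi$ if it is a relative inner point of a side of $Q$ or of a piece. If it is not, then $z$ is an inner point of $Q$ with $\theta(z)=2\pi$. Let $n_1$ and $n_2$ be the numbers of vertices of these two kinds, respectively. Summing all angles of all pieces, we obtain
\begin{equation}\label{eq:count}
2n=n_1+2n_2+2-\varepsilon.
\end{equation}

A notch $z$ satisfies $\theta(z)>\pi$, and different pieces have different notches. Therefore $n \le n_2+1-\varepsilon$. Comparison with \eqref{eq:count} gives $n_1+\varepsilon \le 0$, which is (ii). Now $n=n_2+1$, so that $v$ and all $n_2$ inner vertices are notches. This is (i).
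\end{proof}

By Lemma~\ref{lem:structure}(ii), the sides of the pieces are the edges of a plane graph. Each side of $Q$ is a side of one piece. Each of the remaining $2n-2$ edges, the \emph{inner edges}, is a side of two pieces.

For $z \in N$, let $\tau(z)$ be the tip of the piece with notch $z$.

\begin{lem}\label{lem:forest}
\begin{enumerate}
\item[(i)]
The vertices can be coloured such that $a$ and $v$ are black, $b$ and $c$ are white, and every edge joins vertices of different colours. For every $z \in N$, the vertex $\tau(z)$ has the colour of $z$, and the wings of the piece with notch $z$ have the other colour.
\item[(ii)]
The map $\tau$ has no cycles. Its iteration leads from every black vertex to $a$ and from every white vertex to $b$ or $c$.
\end{enumerate}
\end{lem}

\begin{proof}
(i). If a cycle of the graph encloses $m$ pieces and $e$ edges, then its length is $4m-2e$. So the graph is bipartite, and the claims follow.

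(ii). Suppose that $z_1,\ldots,z_m \in N$ are distinct and that $\tau(z_i)=z_{i+1}$, where $z_{m+1}=z_1$. The segments $z_iz_{i+1}$ are the diagonals of $m$ different pieces, and their relative interiors lie in the interiors of these pieces. Hence $m \ge 3$, and the segments bound a simple polygon $\Pi \subseteq Q$. This polygon is dissected into $m$ triangles, one from each of those $m$ pieces, and into some number $g$ of entire pieces. Let $h$ be the number of vertices in the interior of $\Pi$. Summing angles, we find
\[
m\pi+2g\pi=(m-2)\pi+2h\pi,
\]
that is, $g=h-1$. On the other hand, each of the $h$ vertices is the notch of a piece by Lemma~\ref{lem:structure}(i). That piece meets the interior of $\Pi$ and is none of the $m$ pieces that have been cut, so it is contained in $\Pi$. This gives the contradiction $g \ge h$.

Thus the iteration of $\tau$ ends in $\{a,b,c\}$, and (i) gives the remaining claim.
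\end{proof}

\begin{rem}
The affine maps of a self-affinity of a dart cannot all be contractions. Indeed, Lemma~\ref{lem:structure} applies to all iterates of the dissection, so each iterate has a piece with the side $ab$.
\end{rem}


\section{An algebraic criterion for $n$-self-affinity\label{sec:criterion}}

Consider again a dissection of a dart $Q=abvc$ into $n$ darts, now with $Q$ in standard position. For every $z \in N$, denote the wings of the piece with notch $z$ by $\omega(z)$ and $\omega'(z)$, in an arbitrary order. The set $N$, its element $v$ and the maps $\tau,\omega,\omega':N \to N \cup \{a,b,c\}$ form the \emph{scheme} $\Sigma$ of the dissection. Up to renaming the elements of $N$, there are only finitely many schemes for each $n$.

A \emph{weight system} assigns positive numbers $p_z,x_z,y_z$ with sum $1$ to every $z \in N$. It gives rise to the linear system
\begin{equation}\label{eq:system}
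u(z)=p_z\,u(\tau(z))+x_z\,u(\omega(z))+y_z\,u(\omega'(z)), \qquad z \in N,
\end{equation}
for points $u(z) \in \mathbb R^2$, where $u(a)=a$, $u(b)=b$ and $u(c)=c$ are fixed. Let $M$ be the $n \times n$ matrix of coefficients obtained by moving all unknowns to the left-hand side. If the weight system consists of the actual weights of the pieces, then $u(z)=z$ is a solution.

The diagonals cut the pieces into $2n$ triangles. The next lemma says that these triangles survive every change of the weights. It is a case of the directed Tutte embedding of Haas et al.\ \cite{Haas}. For completeness we give a proof by the expansion behind the matrix tree theorem \cite{Chaiken}, with signs controlled by planarity as in \cite{Fomin}.

\begin{lem}\label{lem:tutte}
For every weight system we have $\det M>0$. If $z_1z_2z_3$ is one of the $2n$ triangles, oriented counterclockwise, then the solution $u$ of \eqref{eq:system} gives a non-degenerate, counterclockwise oriented triangle $u(z_1)u(z_2)u(z_3)$.
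\end{lem}

\begin{proof}
Let $e_z$ denote the unit row vectors with coordinates indexed by $N$, followed by $a,b,c$. Let $K$ be the square matrix with the rows
\begin{equation}\label{eq:rows}
p_z(e_z-e_{\tau(z)})+x_z(e_z-e_{\omega(z)})+y_z(e_z-e_{\omega'(z)}), \qquad z \in N,
\end{equation}
followed by $e_{z_1},e_{z_2},e_{z_3}$. Its upper left $n \times n$ block is $M$. If $M$ is invertible, block elimination gives
\begin{equation}\label{eq:schur}
\det K=\det M \cdot \det B,
\end{equation}
where the $i$-th row of $B$ consists of the barycentric coordinates of $u(z_i)$ with respect to $a,b,c$. We have to show that $\det M>0$ and $\det B>0$.

Expand $\det M$ and $\det K$ by linearity in the rows \eqref{eq:rows}. The terms correspond to the maps $\chi$ with $\chi(z) \in \{\tau(z),\omega(z),\omega'(z)\}$ for all $z \in N$. Each term is the product $W(\chi)>0$ of the selected weights times the determinant formed with the rows $e_z-e_{\chi(z)}$.

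If $\chi$ has a cycle, then these rows are linearly dependent and both terms vanish. If $\chi$ has no cycle, then it contributes $W(\chi)$ to $\det M$. Since $\tau$ has no cycle, we get $\det M>0$.

Still assume that $\chi$ has no cycle, and let $r_i \in \{a,b,c\}$ be the end of the path $z_i,\chi(z_i),\chi^2(z_i),\ldots$ The elimination \eqref{eq:schur}, applied to the rows $e_z-e_{\chi(z)}$, shows that the contribution to $\det K$ is zero if two of the $r_i$ coincide. Otherwise it is $W(\chi)$ times the sign of the permutation $(r_1,r_2,r_3)$ of $(a,b,c)$.

In the latter case the three paths have no common vertices. They run along sides and diagonals of pieces, so they are disjoint arcs in the triangle $abc$ that avoid the interior of $z_1z_2z_3$. Extend them by segments to an inner point of $z_1z_2z_3$, and by disjoint rays from $a,b,c$ to infinity outside $abc$. The three extended arcs have the same cyclic order at their common starting point as at infinity. Hence $(r_1,r_2,r_3)$ is a cyclic shift of $(a,b,c)$, and its sign is $+1$.

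So $\det K$ is the sum of $W(\chi)$ over a set of maps $\chi$ that does not depend on the weight system. For the actual weights of the pieces we have $u(z_i)=z_i$, whence $\det K>0$ by \eqref{eq:schur}. Consequently, that set is non-empty, and $\det K$ and $\det B$ are positive for every weight system.
\end{proof}

Now substitute $(p_z,x_z,y_z)=(1-X-Y,X,Y)$ for all $z \in N$, where $X$ and $Y$ are indeterminates. Then $D=\det M$ is a polynomial from $\mathbb Z[X,Y]$ of degree at most $n$. Cramer's rule gives $u(v)=\frac1D(E_1,E_2)$ with two further polynomials of that kind. We define
\begin{equation}\label{eq:FG}
F_\Sigma=E_1-XD, \qquad G_\Sigma=E_2-YD.
\end{equation}
By Lemma~\ref{lem:tutte}, $D$ is positive on $\Delta$. So $F_\Sigma(x,y)=G_\Sigma(x,y)=0$ holds at a point $(x,y) \in \Delta$ if and only if the solution of \eqref{eq:system} for the constant weights $(1-x-y,x,y)$ satisfies $u(v)=(x,y)$.

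\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
We use the pairs \eqref{eq:FG} for all schemes with $n$ notches.

Let $Q[x,y]$ be dissected into $n$ affine images of itself. Order the wings of every piece such that its weights are $(1-x-y,x,y)$. We call the resulting scheme $\Sigma$ \emph{adapted} to the self-affinity. Then $u(z)=z$ solves \eqref{eq:system} for these constant weights. Since $v=(x,y)$, we obtain $F_\Sigma(x,y)=G_\Sigma(x,y)=0$.

Conversely, let $F_\Sigma(x,y)=G_\Sigma(x,y)=0$, where $(x,y) \in \Delta$ and $\Sigma$ is the scheme of some dissection. Let $u$ be the solution for the constant weights $(1-x-y,x,y)$, so that $u(v)=(x,y)$. By Lemma~\ref{lem:tutte} and \eqref{eq:system}, for every $z \in N$ the points $u(\tau(z))$, $u(\omega(z))$, $u(z)$, $u(\omega'(z))$ are the vertices of a dart of type $Q[x,y]$. Its diagonal cuts it into the images of the two triangles of the piece with notch $z$.

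In the sum of the oriented boundaries of the $2n$ original triangles, all inner edges and all diagonals cancel. Therefore the oriented boundaries of their images add up to the oriented boundary of $Q[x,y]$. All image triangles are oriented counterclockwise. Comparing winding numbers, we see that a point lying on none of their sides belongs to exactly one of them if it is in $Q[x,y]$, and to none otherwise. Hence the $n$ new darts form a dissection of $Q[x,y]$.
\end{proof}


\section{Almost no dart is self-affine\label{sec:negative}}

By Lemma~\ref{lem:forest}(ii), for every scheme with $n$ notches there is a unique $k \in \{1,\ldots,n\}$ such that $\tau^k(v)=a$. We call $k$ the \emph{depth} of the scheme.

\begin{lem}\label{lem:linear}
If $\Sigma$ has depth $k$, then
\[
F_\Sigma+G_\Sigma=(k-1)(X+Y)+\text{terms of degree at least two}.
\]
\end{lem}

\begin{proof}
For $X=Y=0$, only $\chi=\tau$ contributes to the expansion of $\det M$ in the proof of Lemma~\ref{lem:tutte}. Thus $D(0,0)=1$, and \eqref{eq:system} with the weights $(1-X-Y,X,Y)$ has a unique solution in formal power series in $X$ and $Y$. Let $H(z)$ be the sum of the two coordinates of $u(z)$. Then $H(a)=0$, $H(b)=H(c)=1$ and
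\begin{equation}\label{eq:H}
H(z)=(1-X-Y)H(\tau(z))+XH(\omega(z))+YH(\omega'(z)), \qquad z \in N.
\end{equation}
In particular, $H(z)$ and $H(\tau(z))$ have the same constant term. By Lemma~\ref{lem:forest}(ii), this constant term is $0$ if $z$ is black and $1$ if $z$ is white.

We write $\equiv$ for equality up to terms of degree at least two. If $z \in N$ is black, then $\tau(z)$ is black and both $\omega(z)$ and $\omega'(z)$ are white. So \eqref{eq:H} yields
\[
H(z) \equiv H(\tau(z))+X+Y.
\]
Applying this $k$ times, we get $H(v) \equiv k(X+Y)$. In other words, the tip weight $1-H(v)$ agrees with $(1-X-Y)^k$ to first order. Finally,
\[
F_\Sigma+G_\Sigma=D \cdot (H(v)-X-Y) \equiv (k-1)(X+Y). \qedhere
\]
\end{proof}

\begin{lem}\label{lem:depth}
A scheme adapted to an $n$-self-affinity with $n \ge 2$ has depth at least two.
\end{lem}

\begin{proof}
Let $Q=Q[x,y]$ be the dissected dart and put $h(\xi,\eta)=\xi+\eta$. Then $h \le 1$ on $Q$, with equality only at $b$ and $c$. If the depth were $1$, then $\tau(v)=a$ and
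\[
x+y=h(v)=x\,h(\omega(v))+y\,h(\omega'(v)).
\]
This forces $\{\omega(v),\omega'(v)\}=\{b,c\}$. So the piece with notch $v$ would be $Q$ itself, contrary to $n \ge 2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Let $\Sigma$ be adapted to an $n$-self-affinity of $Q[x,y]$, and let $k$ be its depth. Then $P=F_\Sigma+G_\Sigma$ vanishes at $(x,y)$. By Lemmas~\ref{lem:linear} and~\ref{lem:depth}, we have $2 \le k \le n$, and $f=(k-1)(X+Y)-P$ is as required.

Since $P \ne 0$, the numbers $x$ and $y$ are algebraically dependent. Moreover, for every $\lambda>0$,
\begin{equation}\label{eq:ray}
P(X,\lambda X)=(k-1)(1+\lambda)X+\cdots
\end{equation}
is not the zero polynomial. If $\lambda=\frac{y}{x}$ is algebraic, then this polynomial has algebraic coefficients and its root $x$ is algebraic, too.
\end{proof}


\section{Parameters of compositions of darts\label{sec:glueing}}

\begin{figure}
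\begin{center}
\begin{tikzpicture}[scale=.6]
\draw[thick] (0,0)--(6,0)--(1.6,1.6)--(0,6)--cycle;
\draw (6,0)--(.7,.7)--(0,6);
\draw (0,0) node[below left] {$a$} (6,0) node[below] {$b$}
      (0,6) node[left] {$c$} (1.6,1.6) node[above right] {$v$}
      (.45,.45) node {$z$} (4,4) node {(A)};
\draw[thick] (9,0)--(15,0)--(10.6,1.6)--(9,6)--cycle;
\draw (9,0)--(12,.5)--(10.6,1.6);
\draw (9,0) node[below left] {$a$} (15,0) node[below] {$b$}
      (9,6) node[left] {$c$} (10.6,1.6) node[above right] {$v$}
      (12,.45) node[right] {$z$} (13,4) node {(B)};
\end{tikzpicture}
\end{center}
\caption{The two ways of cutting a dart into two darts.\label{fig:two}}
\end{figure}

\begin{lem}\label{lem:two}
Let a dart $Q=abvc$ be dissected into two darts, and let $z$ be the inner vertex. Denote the weights of the pieces with notches $z$ and $v$ by $(p_1,x_1,y_1)$ and $(p_2,x_2,y_2)$, respectively. For a suitable order of the wings of $Q$ and of the pieces, one of the following holds, see Figure~\ref{fig:two}.
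\begin{enumerate}
\item[(A)]
$z=p_1a+x_1b+y_1c$ and $v=p_2z+x_2b+y_2c$. Then $Q$ has the weights
\[
(p_1p_2,\ x_2+p_2x_1,\ y_2+p_2y_1).
\]
\item[(B)]
$z=p_1b+x_1a+y_1v$ and $v=p_2a+x_2z+y_2c$. Then $Q$ has the weights
\[
\frac{1}{1-x_2y_1}\,(p_2+x_1x_2,\ p_1x_2,\ y_2).
\]
\end{enumerate}
Conversely, any two triples of weights occur in a dissection of form (A) as well as in a dissection of form (B).
\end{lem}

\begin{proof}
There are two inner edges. By Lemma~\ref{lem:forest}(i), an inner edge cannot join two vertices of $Q$, and the two inner edges join $z$ either with $b$ and $c$ or with $a$ and $v$. In the first case the piece containing $v$ has the notch $v$, and we have (A). In the second case we have (B). The weights of $Q$ are obtained by eliminating $z$.

Conversely, take a dart $Q$ with the weights given in (A) or (B), and define $z$ by the respective first equation. Then the second equation holds as well. In case (A), $z$ is an inner point of $abc$ and $v$ is an inner point of $zbc$, so $Q$ splits into $abzc$ and $zbvc$. In case (B), the triangle $abv$ splits into the dart $bazv$ and the triangle $azv$. The triangles $azv$ and $avc$ together form the dart $azvc$.
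\end{proof}

The following two operations preserve the parameter $s$. The first one is \cite[Lemma~9]{RZ}.

\begin{lem}\label{lem:operations}
Let $p,s \in (0,1)$.
\begin{enumerate}
\item[(i)]
For every integer $j \ge 1$, $Q_s(p^j)$ has a dissection into $j$ affine images of $Q_s(p)$.
\item[(ii)]
If $q,\mu \in (0,1)$ satisfy
\[
\frac{\mu}{1-p}+(1-\mu)s=\frac{1}{1-q},
\]
then $Q_s(p)$ has a dissection into one affine image of $Q_s(q)$ and two affine images of $Q_s(\mu)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i). By Lemma~\ref{lem:two}(A), $Q_s(p_1p_2)$ splits into images of $Q_s(p_1)$ and $Q_s(p_2)$. Now use induction on $j$.

(ii). Let $Q_s(p)=abvc$ be in standard position, so that $a$ is the origin and $v=(1-p)(sb+(1-s)c)$. Put
\[
b'=\mu b+(1-\mu)(sv+(1-s)a), \qquad c'=\mu c+(1-\mu)(sv+(1-s)a).
\]
These are inner points of the triangles $abv$ and $avc$, respectively, and the darts $bvb'a$ and $cvc'a$ are of type $Q_s(\mu)$. What remains of $Q_s(p)$ is the quadrangle $ab'vc'$. We compute
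\[
sb'+(1-s)c'=\left(\frac{\mu}{1-p}+(1-\mu)s\right)v=\frac{1}{1-q}\,v.
\]
Thus $v=qa+(1-q)(sb'+(1-s)c')$, and $ab'vc'$ is a dart of type $Q_s(q)$.
\end{proof}


\section{Self-affine darts are dense\label{sec:dense}}

For positive integers $j,l,m$ and for $\varrho \in (0,1)$, let
\[
\sigma_{j,l,m}(\varrho)=\frac{1}{1-\varrho^{jl}}\left(\frac{1}{1-\varrho^{jm}}-\frac{\varrho^{jl}}{1-\varrho}\right).
\]

\begin{lem}\label{lem:curves}
If $s=\sigma_{j,l,m}(\varrho)$ belongs to $(0,1)$, then $Q_s(\varrho^j)$ is $j(m+2l)$-self-affine.
\end{lem}

\begin{proof}
Put $p=\varrho^j$. By Lemma~\ref{lem:operations}(i), $Q_s(p)$ splits into $j$ images of $Q_s(\varrho)$. The definition of $s$ says that
\[
\frac{p^l}{1-\varrho}+(1-p^l)s=\frac{1}{1-p^m}.
\]
So Lemma~\ref{lem:operations}(ii) cuts $Q_s(\varrho)$ into one image of $Q_s(p^m)$ and two images of $Q_s(p^l)$. By Lemma~\ref{lem:operations}(i), these three darts split into altogether $m+2l$ images of $Q_s(p)$.
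\end{proof}

Figure~\ref{fig:example} is the case $(j,l,m)=(1,1,2)$ with $\varrho=\frac12$ and $s=\frac23$.

\begin{lem}\label{lem:hitting}
Let $0<s<1$.
\begin{enumerate}
\item[(i)]
For every $m \ge 2$ there is $\varrho \in (0,1)$ with $\sigma_{1,1,m}(\varrho)=s$.
\item[(ii)]
If $0<p_1<p_2<1$, then there are positive integers $j,l$ and $\varrho \in (0,1)$ such that $p_1<\varrho^j<p_2$ and $\sigma_{j,l,1}(\varrho)=s$.
\end{enumerate}
\end{lem}

\begin{proof}
(i). The continuous function $\sigma_{1,1,m}$ tends to $1$ as $\varrho \downarrow 0$. As $\varrho \uparrow 1$, the product $(1-\varrho)^2\sigma_{1,1,m}(\varrho)$ tends to $\frac1m-1<0$. So the function attains every value in $(0,1)$.

(ii). Fix $p_0 \in (p_1,p_2)$ and put $j=\lceil p_0^{-l}\rceil$. For $p \in (0,1)$ we have
\[
\sigma_{j,l,1}\big(p^{1/j}\big)=\frac{1}{1-p^l}\left(\frac{1}{1-p}-\frac{jp^l}{j\big(1-p^{1/j}\big)}\right).
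\]
Let $l \to \infty$. Then $j \to \infty$ and $j\big(1-p^{1/j}\big) \to \ln\frac1p>0$. Moreover, $jp_1^l \to 0$ and $jp_2^l \to \infty$. Hence the displayed expression tends to $\frac{1}{1-p_1}>1$ for $p=p_1$ and to $-\infty$ for $p=p_2$. For large $l$ it therefore equals $s$ at some $p \in (p_1,p_2)$, and we take $\varrho=p^{1/j}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii), (iii) and (iv)]
We begin with (iii). The points of $\Delta \cap L$ correspond to the darts $Q_s(p)$, $0<p<1$, for a fixed $s$. There are finitely many schemes for each $n$, and the polynomials \eqref{eq:ray} do not vanish identically. So every $S_n \cap L$ is finite, and $S \cap L$ is countable. For $n \ge 4$, Lemma~\ref{lem:hitting}(i) with $m=n-2$ and Lemma~\ref{lem:curves} show that $S_n \cap L \ne \emptyset$. Lemma~\ref{lem:hitting}(ii) and Lemma~\ref{lem:curves} show that $S \cap L$ is dense in $\Delta \cap L$.

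For (ii), note that $S$ is contained in countably many algebraic curves by (i). So its dimension is at most one. By (iii), the locally Lipschitz map $(x,y) \mapsto \frac{x}{x+y}$ sends $S$ onto $(0,1)$. So the dimension is at least one.

For (iv), let $s$, $p_1$ and $p_2$ be given, and choose $j,l,\varrho$ by Lemma~\ref{lem:hitting}(ii). If $\varrho'$ is rational and close to $\varrho$, then $p'=(\varrho')^j$ is a rational number in $(p_1,p_2)$, and $s'=\sigma_{j,l,1}(\varrho')$ is a rational number in $(0,1)$ close to $s$. The dart $Q_{s'}(p')$ has rational vertices and is self-affine by Lemma~\ref{lem:curves}.
\end{proof}


\section{$3$-self-affine darts\label{sec:three}}

\begin{thm}\label{thm:three}
A dart is $3$-self-affine if and only if it is an affine image of $Q[x,\lambda x]$, where $x$ and $\lambda$ are given by one of the following lines. In each line $\lambda$ is the unique root of the polynomial in $(0,1)$.
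\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{|l|l|c|c|}
\hline
 & \text{polynomial} & x & (x,\lambda x) \approx\\
\hline\hline
\mathrm{(I)} & \lambda^3-\lambda^2+2\lambda-1 & 1-\lambda & (0.430,0.245)\\
\mathrm{(II)} & \lambda^5-2\lambda^4+3\lambda^3-2\lambda^2+2\lambda-1 & 1-\lambda & (0.370,0.233)\\
\mathrm{(III)} & \lambda^2-5\lambda+2 & \frac12 & (0.500,0.219)\\
\mathrm{(IV)} & \lambda^5-\lambda^4+2\lambda^3-\lambda^2+2\lambda-1 & \frac{\lambda}{1+\lambda^2} & (0.406,0.209)\\
\hline
\end{array}
\]
\end{thm}

The types (I) and (II) lie on the parabola $y=x(1-x)$, from which the examples in \cite{RZ} are taken.

\begin{proof}
Let $Q$ be a $3$-self-affine dart with weights $(p,x,y)$.

\emph{Step 1. Two of the pieces form a dart.}
There are two inner vertices and four inner edges. By Lemma~\ref{lem:forest}(i), every inner edge has an inner vertex as an end-point, and at most one edge joins the two inner vertices. So their degrees add up to at most five, and one of them, say $z$, has degree two.

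The two pieces at $z$ share their two sides emanating from $z$. Their vertices opposite to $z$ are different, since otherwise the pieces would coincide. Hence their union $U$ is a quadrangle. One of the two pieces has its notch at a vertex of $U$, so $U$ is a dart. Now Lemma~\ref{lem:two} applies to the dissection of $Q$ into $U$ and the third piece, and also to the dissection of $U$.

\emph{Step 2. Reduction to two equations.}
In form (A), the tip weight of the union is smaller than the tip weights of both parts. In form (B), it is larger than $p_2$. The third piece has tip weight $p$. Therefore the dissection of $Q$ is of form (B), the third piece has the weights $(p_1,x_1,y_1)$, and $U$ has the weights $(p_2,x_2,y_2)$ with $p_2<p$. The last inequality shows that the dissection of $U$ is of form (A). After exchanging the names of $x$ and $y$ if necessary, we have $p_1=p$, $y_1 \in \{x,y\}$ and
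\[
(x_2,y_2)=((1+p)x,(1+p)y) \quad\text{ or }\quad (x_2,y_2)=(x+py,y+px).
\]
By Lemma~\ref{lem:two}, these data describe a $3$-self-affinity if and only if the pair $\frac{1}{1-x_2y_1}(px_2,y_2)$ is $(x,y)$ or $(y,x)$. Its second entry is larger than $y$. So the pair has to be $(y,x)$, and $\lambda=\frac yx$ belongs to $(0,1)$. The condition now reads as
\begin{equation}\label{eq:three}
px_2=\lambda y_2, \qquad \frac{y_2}{x}+x_2y_1=1,
\end{equation}
where $p=1-(1+\lambda)x$.

\emph{Step 3. Solution of \eqref{eq:three}.}

\emph{Case 1, $(x_2,y_2)=((1+p)x,(1+p)y)$.} The first equation is $p=\lambda^2$, that is, $x=1-\lambda$. The second one becomes
\[
(1+\lambda^2)\big(\lambda+(1-\lambda)y_1\big)=1.
\]
For $y_1=x=1-\lambda$ this gives (I), after division by $\lambda$. For $y_1=y=\lambda(1-\lambda)$ it gives (II).

\emph{Case 2, $(x_2,y_2)=(x(1+p\lambda),x(\lambda+p))$.} The first equation is equivalent to $(1-p)(1+p\lambda)=1-\lambda^2$, that is, to
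\begin{equation}\label{eq:case2}
x_2=x(1+p\lambda)=1-\lambda.
\end{equation}
Then the second equation becomes
\[
(1+\lambda)x-\lambda=(1-\lambda)y_1.
\]
For $y_1=x$ we get $x=\frac12$ and $p=\frac{1-\lambda}{2}$, and \eqref{eq:case2} turns into (III). For $y_1=\lambda x$ we get $x=\frac{\lambda}{1+\lambda^2}$ and $p=\frac{1-\lambda}{1+\lambda^2}$. Now \eqref{eq:case2} turns into $\lambda(1+\lambda)=(1-\lambda)(1+\lambda^2)^2$, which is (IV).

In all four cases the equations obtained are equivalent to \eqref{eq:three}, and $\lambda \in (0,1)$ gives $(x,\lambda x) \in \Delta$. Each of the four polynomials has values of opposite signs at $0$ and $1$. Their derivatives are
\begin{align*}
&3\lambda^2-2\lambda+2, && \lambda^2(5\lambda^2-8\lambda+4)+(5\lambda^2-4\lambda+2),\\
&2\lambda-5, && \lambda^2(5\lambda^2-4\lambda+1)+(5\lambda^2-2\lambda+2).
\end{align*}
All quadratic trinomials occurring here have negative discriminants, so none of the derivatives vanishes in $(0,1)$. Thus each polynomial has exactly one root in $(0,1)$. The four resulting points $(x,y)$ are different and satisfy $x>y$, so they represent four different affine types.
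\end{proof}


\begin{thebibliography}{9}

\bibitem{Chaiken}
S.~Chaiken, \emph{A combinatorial proof of the all minors matrix tree theorem}, SIAM J. Algebraic Discrete Methods \textbf{3} (1982), 319--329.

\bibitem{Fomin}
S.~Fomin, \emph{Loop-erased walks and total positivity}, Trans. Amer. Math. Soc. \textbf{353} (2001), 3563--3583.

\bibitem{Haas}
R.~Haas, D.~Orden, G.~Rote, F.~Santos, B.~Servatius, H.~Servatius, D.~Souvaine, I.~Streinu and W.~Whiteley, \emph{Planar minimally rigid graphs and pseudo-triangulations}, Comput. Geom. \textbf{31} (2005), 31--61.

\bibitem{HR}
E.~Hertel and C.~Richter, \emph{Self-affine convex polygons}, J. Geom. \textbf{98} (2010), 79--89.

\bibitem{R}
C.~Richter, \emph{Self-affinity of discs under glass-cut dissections}, arXiv:2404.11460 (2024).

\bibitem{RZ}
C.~Richter and F.~Zimmermann, \emph{Self-affine quadrangles}, arXiv:2502.15521 (2025).

\bibitem{RSS}
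G.~Rote, F.~Santos and I.~Streinu, \emph{Pseudo-triangulations -- a survey}, arXiv:math/0612672 (2006).

\end{thebibliography}

\end{document}
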